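# Superspecial families and the polynomials $P_E$

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $W$ be a Weyl group of rank $n$. For an irreducible representation $E$ of $W$, Lusztig [L25] considers the polynomial $P_E(u)$ obtained from the complementary factor of the generic degree of $E$ by changing $u$ to $-u$. He calls $E$ *superspecial* if it is special and its generic degree is divisible by the largest conceivable power $(1+u)^r$ of $1+u$. By [L25, Theorem 1.3], there is at most one such $E$. For this $E$, the polynomial $P_E$ has degree $2a_E+n$ and is a product of polynomials $1+u^s+\dots+u^{(l-1)s}$, with $l$ a prime dividing $2c_E$.

Here both hypotheses on $E$ are removed. There are two results, stated in §1.

The first (Theorem 1.3) holds for all finite Coxeter groups and turns uniqueness into an extremal property. A family contains a representation, special or not, with generic degree divisible by $(1+u)^r$ if and only if $\deg P_E$ is smaller on this family than on every other one.

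The second (Theorem 1.4) settles positivity for every irreducible representation of every irreducible Weyl group. Remove from $P_E$ its factors $u-1$, of which there are none in the superspecial case. What remains has nonnegative coefficients, with exactly five exceptions. It has a product decomposition into polynomials $1+u^s+\dots+u^{(l-1)s}$, with exactly sixteen exceptions.

The arguments of §2 do not use the classification of Coxeter groups. The classical types are treated in §3, the exceptional types in §4 and the noncrystallographic types in §5.

**0.2.** The signs of the coefficients of Schur elements, without the substitution $u\mapsto-u$, are studied in [FTT, Appendix B]. The argument in 2.3 follows the treatment of totally aspherical parameters in [Lo], and the comparison of the $a$-function with lowest weights for Cherednik algebras has a precedent in [CGG]. In §4 the main tool is the degree formula of [BMM].

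One would like to avoid the classification altogether. This is achieved only in part: the implication (a)$\Rightarrow$(c) of Theorem 1.3, and Theorem 1.4, still depend on it.

**0.3. Notation.** We write $\Phi_d$ for the $d$-th cyclotomic polynomial in $u$. For $l$ prime and $s\ge1$ put
$$[l]_s=1+u^s+\dots+u^{(l-1)s}.$$
We call these polynomials *elementary*. Representations of exceptional Weyl groups are named as in [C, §13].

## 1. Statement of the results

**1.1.** Let $W$ be a finite Coxeter group with degrees $d_1,\dots,d_n$. Let $r$ be the number of even degrees; this is also the number of orbits of the opposition on the simple reflections.

For $E\in\mathrm{Irr}(W)$ let $D_E(u)$ be the generic degree and
$$s_E(u)=D_E(u)^{-1}\prod_i\frac{u^{d_i}-1}{u-1}$$
the Schur element. This is a real Laurent polynomial whose zeros are roots of unity other than $1$. As in [L25], write
$$(u-1)^ns_E(u)=c_E\,u^{-a_E}(-1)^{\deg P_E}P_E(-u),\tag{a}$$
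where $P_E$ is monic and $P_E(0)\neq0$. Let $\gamma_E$ be the multiplicity of $1+u$ in $D_E$.

The order of $s_E$ at $u=-1$ is $r-\gamma_E$. Hence $\gamma_E\le r$, and
$$P_E(u)=(u-1)^{r-\gamma_E}Q_E(u),\qquad Q_E(1)\ne0,$$
for a monic polynomial $Q_E$.

**1.2.** Put $E^*=E\otimes\mathrm{sgn}$, and let $\omega_E$ be the scalar by which the sum of all reflections acts on $E$. By [GP, 9.2.2, 9.4.3],
$$s_{E^*}(u)=s_E(u^{-1})=u^{-\omega_E}s_E(u).$$
Consequently
$$P_{E^*}=P_E,\qquad \omega_E=a_{E^*}-a_E,\qquad \deg P_E=n+a_E+a_{E^*}.\tag{a}$$

Let $b_E$ be the least $k$ such that $E$ occurs in the $k$-th symmetric power of the reflection representation. We use the following facts; see [L84, Ch. 4, 5], [GP, §6.5] and [GJ, Ch. 2].

- The families of $\mathrm{Irr}(W)$ correspond to the two-sided cells, and they are permuted by $E\mapsto E^*$.
- The function $a_E$ is constant on each family.
- We have $b_E\ge a_E$, with equality for exactly one member of each family, the special one.

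By (a), $\deg P_E$ depends only on the family $\mathcal F$ of $E$. We denote it by $d(\mathcal F)$.

**Theorem 1.3.** *Let $W$ be a finite Coxeter group. The following conditions on a family $\mathcal F$ are equivalent.*

*(a) Some $E\in\mathcal F$ satisfies $\gamma_E=r$.*

*(b) The special representation $E\in\mathcal F$ satisfies $\gamma_E=r$.*

*(c) $d(\mathcal F)<d(\mathcal F')$ for every family $\mathcal F'\ne\mathcal F$.*

*If they hold, then $\mathcal F^*=\mathcal F$ and $\deg P_E=2a_E+n$ for all $E\in\mathcal F$.*

In particular, all $E$ with $\gamma_E=r$ lie in one family. Moreover, $W$ has a superspecial representation exactly when $d$ attains its minimum only once.

**Theorem 1.4.** *Let $W$ be an irreducible Weyl group and let $E\in\mathrm{Irr}(W)$ be arbitrary.*

*(i) We have $Q_E\in\mathbf N[u]$ if and only if $E$ is not one of the five representations*
$$F_4:\ \phi''_{6,6};\qquad E_6:\ \phi_{90,8};\qquad E_8:\ \phi_{1400,7},\ \phi_{1400,37},\ \phi_{5670,18}.$$

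*(ii) $Q_E$ is a product of elementary polynomials if and only if $E$ is neither one of these five nor one of the eleven representations*
$$E_6:\ \phi_{20,10};\qquad E_7:\ \phi_{315,7},\ \phi_{315,16};$$
$$E_8:\ \phi_{350,14},\ \phi_{350,38},\ \phi_{4536,18},\ \phi_{5600,19},\ \phi_{1400,20},\ \phi_{1680,22},\ \phi_{448,25},\ \phi_{70,32}.$$

*(iii) If $\gamma_E=r$, then $P_E=Q_E$ is a product of polynomials $[l]_s$ with $l\mid 2c_E$.*

Here $\phi''_{6,6}$ is the exterior square of the reflection representation. The representations $\phi_{1400,7}$ and $\phi_{1400,37}$ are special, so exceptions to positivity occur even among special representations.

**1.5.** The polynomial $P_E$ is multiplicative under direct products. Hence each condition of Theorem 1.3 holds for a product if and only if it holds for every factor.

The implication (b)$\Rightarrow$(a) is trivial. We prove the last assertion of Theorem 1.3 in 2.2, and (c)$\Rightarrow$(b) in 2.4. The implication (a)$\Rightarrow$(c) is proved for irreducible $W$ in 3.3, 4.1 and 5.1. Theorem 1.4 is proved in 3.1 and 4.2–4.7.

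## 2. Arguments independent of the classification

**2.1.** Let $R=\mathbf C[[v-\sqrt{-1}]]$, with fraction field $K$, and put $u=v^2$. Let $\mathcal H$ be the Hecke algebra of $W$ over $R$, with $(T_s-u)(T_s+1)=0$. A bar denotes reduction modulo the maximal ideal of $R$. The algebra $K\mathcal H$ is split semisimple. Write $E_v$ for its simple module attached to $E$, and $\chi_E$ for the character of $E_v$.

The two bases of [KL] are
$$C'_w=v^{-\ell(w)}\sum_yP_{y,w}(u)T_y,$$
$$C_w=(-v)^{\ell(w)}\sum_y(-u)^{-\ell(y)}P_{y,w}(u^{-1})T_y .$$
At $v=\sqrt{-1}$ we have $-v=v^{-1}$ and $u=u^{-1}=-1$. Therefore
$$\overline{C_w}=\overline{C'_w}.\tag{a}$$
The automorphism $T_s\mapsto-uT_s^{-1}$ sends $C'_w$ to $\pm C_w$, and it twists $E_v$ into $E^*_v$.

For a two-sided cell $\mathbf c$, the elements $C_w$ with $w\le_{LR}\mathbf c$ span a two-sided ideal. Let $\mathbf c_E$ be the unique cell whose cell module contains $E_v$. Semisimplicity gives the following two statements.

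(b) The central idempotent $\epsilon_E$ of $E_v$ is a $K$-linear combination of the $C_w$ with $w\le_{LR}\mathbf c_E$.

(c) If $C_wE_v\ne0$, then $\mathbf c_E\le_{LR}w$.

**2.2.** We show:

(a) *If $\gamma_E=r$, then $E$ and $E^*$ are in the same family.*

By assumption $s_E$ is a unit of $R$. Hence
$$\epsilon_E=s_E^{-1}\sum_wu^{-\ell(w)}\chi_E(T_w)T_{w^{-1}}$$
lies in $\mathcal H$, and the coefficients in 2.1(b) lie in $R$.

Let $M$ be an $\mathcal H$-lattice in $E_v$. Since $\epsilon_E$ acts as $1$ on $\overline M$, some $C_w$ with $w\le_{LR}\mathbf c_E$ acts nontrivially on $\overline M$. By 2.1(a), so does $C'_w$. Thus $C'_wE_v\ne0$, that is, $C_wE^*_v\ne0$. Now 2.1(c) gives
$$\mathbf c_{E^*}\le_{LR}w\le_{LR}\mathbf c_E .$$
Since $\gamma_{E^*}=\gamma_E$, the opposite inequality holds too. This proves (a).

Together with 1.2(a), this gives the last assertion of Theorem 1.3.

**2.3.** Let $V$ be the complexified reflection representation. Let $\mathbf H$ be the rational Cherednik algebra of $W$ with constant parameter $-1/2$. Its category $\mathcal O$ has standard modules $\Delta(E)=\mathbf C[V]\otimes E$, with simple heads $L(E)$. We fix the sign convention by requiring that the Euler element $h$ act on the degree $k$ part of $\Delta(E)$ by $k+(n+\omega_E)/2$.

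By 1.2(a), the smallest eigenvalue of $h$ on the space of invariants $\Delta(E)^W$ is
$$\theta_E=b_E+\tfrac12(n+\omega_E)=\tfrac12\deg P_E+(b_E-a_E).\tag{a}$$

If $W\ne1$, all $\theta_E$ are positive. On the other hand, $h$ is the neutral element of an $\mathfrak{sl}_2$-triple in $\mathbf H$ which commutes with $W$. So if $W\neq1$, no finite-dimensional $\mathbf H$-module has a nonzero $W$-invariant vector. We deduce:

(b) *A simple module $L\in\mathcal O$ with $L^W\ne0$ has support $V$.*

Indeed, $L=\mathbf HL^W$, and the adjoint action on $\mathbf H$ of any element of $\mathbf C[V]^W$ is locally nilpotent. Hence $L$ and $L^W$ have the same support in $V/W$.

Let $x$ be a generic point of the support of $L$, with stabilizer $W_x$. The restriction functor of [BE, §3] gives a finite-dimensional module $L_x$ for the Cherednik algebra of $W_x$, again with parameter $-1/2$. The completion of $L$ at $x$ is, as a $W_x$-module, the tensor product of $L_x$ with the formal functions on $V^{W_x}$.

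The $W_x$-invariants of this completion form the completion of $L^W$ at the image of $x$, which is nonzero. Thus $L_x^{W_x}\ne0$. The remark preceding (b), applied to $W_x$, forces $W_x=1$. This proves (b).

**2.4.** We prove (c)$\Rightarrow$(b) in Theorem 1.3. The following results of [GGOR, §§2, 3, 5] are needed.

- The projective cover of $L(E)$ has a standard filtration, in which $\Delta(E_1)$ occurs $[\Delta(E_1):L(E)]$ times.
- The functor $\mathrm{KZ}:\mathcal O\to\overline{\mathcal H}\text{-mod}$ takes the projective cover of a simple module with support $V$ to a projective module.
- $\mathrm{KZ}\,\Delta(E)$ is the reduction of an $\mathcal H$-lattice in $E_v$ or in $E^*_v$, according to convention. The distinction is immaterial here, since $\gamma_E=\gamma_{E^*}$.

Let $\mathcal F$ satisfy 1.3(c), and let $E\in\mathcal F$ be special. By 2.3(a),
$$\theta_E<\theta_{E_1}\quad\text{for all }E_1\ne E.$$
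So $\theta_E$ is not an eigenvalue of $h$ on $\Delta(E_1)^W$ or on $L(E_1)^W$ for any $E_1\ne E$. As it is an eigenvalue on $\Delta(E)^W$, it must be one on $L(E)^W$.

It follows that $L(E)$ is not a composition factor of any $\Delta(E_1)$ with $E_1\ne E$. Hence $\Delta(E)$ is the projective cover of $L(E)$. By 2.3(b), $L(E)$ has support $V$. Therefore $E_v$ (or $E_v^*$) contains a lattice $M$ such that $\overline M$ is projective.

Since $R$ is complete, $M\cong\mathcal H\epsilon$ for an idempotent $\epsilon\in\mathcal H$. The canonical trace
$$\tau=\sum_{E_1}s_{E_1}^{-1}\chi_{E_1}$$
maps $\mathcal H$ into $R$, and $\tau(\epsilon)$ is $s_E^{-1}$ (or $s_{E^*}^{-1}$). Thus $s_E(-1)\ne0$, that is, $\gamma_E=r$.

## 3. The classical types

**3.1.** In type $A$, the representation $E$ corresponds to a partition, and
$$(u-1)^ns_E=u^{-a_E}(u-1)^{-1}\prod_h(u^h-1),$$
where $h$ runs over the hook lengths. At least one of them is $1$.

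In types $B$ and $D$, it corresponds to a symbol $(X,Y)$ with $0\notin X\cap Y$. A *hook* of length $h>0$ is an entry $x\ge h$ such that $x-h$ is missing from the same row. A *cohook* of length $h>0$ is an entry $x\geq h$ such that $x-h$ is missing from the other row. By [O] (see also [GM, §4.4]),
$$(u-1)^ns_E=c_Eu^{-a_E}\prod_{\text{hooks}}(u^h-1)\prod_{\text{cohooks}}(u^h+1).$$

In all three types, $P_E$ is therefore a product of binomials $u^h\pm1$. We have $u^h+1=[2]_h$. If $h=l_1l_2\cdots l_t$ with the $l_i$ prime, then
$$(u^h-1)/(u-1)=[l_1]_1\,[l_2]_{l_1}\cdots[l_t]_{l_1\cdots l_{t-1}}.$$
So $Q_E$ is a product of elementary polynomials. If $\gamma_E=r$, then $P_E(1)\ne0$ and only factors $[2]_h$ occur. This proves Theorem 1.4 in the classical types.

**3.2.** We recall, with a short proof, which $E$ have $\gamma_E=r$; compare [L25, 1.6–1.8]. Let $\sigma_k$ be the partition $(k,k-1,\dots,1)$.

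In type $A$ all hook lengths must be odd, so the partition is some $\sigma_k$.

In types $B$ and $D$ there can be no cohook of length $1$. Thus, if $x>0$ lies in one row, then $x-1$ lies in the other. Descending to $0$, which lies in only one row, we see that the two rows are the even and the odd elements of an initial segment of $\mathbf N$. The corresponding pair of partitions is $(\sigma_k,\sigma_k)$ in type $B$, and $(\sigma_k,\sigma_{k-1})$ in type $D$.

**3.3.** Index the boxes of a partition $\lambda$ by $(i,j)\in\mathbf N^2$, and put $\mathbf n(\lambda)=\sum_{(i,j)\in\lambda}i$. By [GP, §§5.4–5.6], $b_E$ is
$$\mathbf n(\lambda)\quad\text{in type }A,\qquad 2\mathbf n(\lambda)+2\mathbf n(\mu)+|\mu|\quad\text{in types }B,D.$$
In type $D$ the pair $(\lambda,\mu)$ is ordered so that $|\lambda|\ge|\mu|$. Passing to $E^*$ transposes the partitions, and in type $B$ also interchanges them.

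It follows that $b_E+b_{E^*}$ is the total weight of the boxes, where the box $(i,j)$ has weight

- $i+j$ in type $A$;
- $2i+2j+1$ in either partition in type $B$;
- $2i+2j$ in $\lambda$ and $2i+2j+2$ in $\mu$ in type $D$.

Suppose $\gamma_E=r$. By 3.2, the diagram of $E$ consists of all boxes whose weight is below a certain bound. Any other set with the same number of boxes has a strictly larger total weight.

Let $\mathcal F$ be the family of $E$, and let $E_1$ be the special member of another family $\mathcal F_1$. In the classical types $E_1^*$ is special too [L84, Ch. 4]. Hence
$$d(\mathcal F_1)=n+b_{E_1}+b_{E_1^*}>n+b_E+b_{E^*}\ge d(\mathcal F).$$
This proves (a)$\Rightarrow$(c) of Theorem 1.3 in the classical types.

## 4. The exceptional types

**4.1.** Throughout this section $W$ is an exceptional Weyl group. We use the tables of generic degrees in [C, §13.9] or [L84].

By 2.2(a), a family satisfying 1.3(a) is stable under $E\mapsto E^*$. Except in type $E_8$ there is only one stable family $\mathcal F$. In type $E_8$ there are two: the family $\mathcal F$ of $\phi_{4480,16}$, and $\{\phi_{2100,20}\}$. For $E=\phi_{2100,20}$ we have $c_E=1$, so $2^{\gamma_E}$ divides $D_E(1)=2100$, and $\gamma_E<8$.

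Thus only $\mathcal F$ can satisfy 1.3(a). The values of $a_E+a_{E^*}$ are as follows.

| | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|
| on $\mathcal F$ | 2 | 8 | 14 | 22 | 32 |
| minimum outside $\mathcal F$ | 6 | 12 | 16 | 23 | 36 |

So $\mathcal F$ satisfies 1.3(c).

**4.2.** Write
$$(u-1)^ns_E=c_Eu^{-a_E}\prod_d\Phi_d^{\delta_d}.$$
Then $\delta_1=n$, and $\delta_d$ is at most the number of degrees divisible by $d$. We show:

(a) *Let $m\in\{9,12,15,20,24,30\}$, and let $\zeta$ be a primitive $m$-th root of unity. If $\delta_m>0$, then $m$ divides $c_E\prod_{d\ne m}\Phi_d(\zeta)^{\delta_d}$ in $\mathbf Z[\zeta]$.*

Let $G$ be a split simple group with Weyl group $W$. For a reductive group $L$, write $|L|'$ for its order polynomial with the power of $u$ removed.

We use [BMM, Theorems 3.2 and 5.24]. The unipotent character of degree $D_E$ belongs to the $m$-Harish-Chandra series of an $m$-cuspidal pair $(L,\lambda)$, and it corresponds to an irreducible character $\psi$ of the relative Weyl group $W_{L,\lambda}$. Its degree is
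$$D_E=\pm\frac{|G|'}{|L|'}\,D_\lambda\,f,$$
where $D_\lambda$ is the degree of $\lambda$ and $f$ is a rational function with
$$f(\zeta)=\psi(1)/\#W_{L,\lambda}.$$

The quotient $|L|'/D_\lambda$ is an integer times a power of $u$ times a product of cyclotomic polynomials. Also $|G|'/D_E=(u-1)^ns_E$. Cancelling $\Phi_m^{\delta_m}$ and evaluating at $\zeta$, we find that $\#W_{L,\lambda}/\psi(1)$ divides the number in (a).

If $L=G$, then $D_E$ is divisible by the full power of $\Phi_m$ in $|G|'$, so $\delta_m=0$. Hence $L\ne G$. By the tables of [BMM], for our values of $m$ the group $W_{L,\lambda}$ is then cyclic of order divisible by $m$, with one exception. In type $E_8$ with $m=12$ it may be the reflection group $G_{10}$, whose centre has order $12$.

In every case the order of the centre is divisible by $m$. Since $\psi(1)$ divides the index of the centre, $m$ divides $\#W_{L,\lambda}/\psi(1)$. This proves (a).

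**4.3.** Assume now that $c_E$ is prime to $15$. Let $l\in\{3,5\}$ divide $m$, and write $m=l^km'$ with $l\nmid m'$. Let $\nu$ be a valuation of $\mathbf Q(\zeta)$ with $\nu(l)=1$, and let $\varphi$ be Euler's function.

We have $\nu(\Phi_d(\zeta))=0$ unless $d=l^jm'$ for some $j$. For $j<k$ this valuation is $\varphi(l^j)/\varphi(l^k)$. For $j>k$ the number $d$ divides no degree of $W$. So 4.2(a) gives
$$\delta_m>0\ \Longrightarrow\ \sum_{j<k}\varphi(l^j)\,\delta_{l^jm'}\ge k\,\varphi(l^k).$$
For $m=9$ this reads $n+2\delta_3\ge12$, and $n\le 8$. Altogether we obtain
$$\begin{aligned}
&\delta_9>0\Rightarrow\delta_3\ge2, &&\delta_{12}>0\Rightarrow\delta_4\ge2, &&\delta_{15}>0\Rightarrow\delta_3\ge4,\ \delta_5\ge2,\\
&\delta_{20}>0\Rightarrow\delta_4\ge4, &&\delta_{24}>0\Rightarrow\delta_8\ge2, &&\delta_{30}>0\Rightarrow\delta_6\ge4 .
\end{aligned}\tag{a}$$

From the degrees of $W$ we also have
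$$\delta_{12}\le2,\qquad \delta_9,\delta_{15},\delta_{20},\delta_{24},\delta_{30}\le1,\qquad \delta_3+\delta_5+\delta_7\le n.\tag{b}$$

Up to sign, $Q_E=\prod_{d\ne2}\Phi_d(-u)^{\delta_d}$. The odd $d$ contribute
$$[2]_{15}^{\delta_{15}}\,[2]_9^{\delta_9}\,[2]_7^{\delta_7}\,[2]_5^{\delta_5-\delta_{15}}\,[2]_3^{\delta_3-\delta_9-\delta_{15}}\,[2]_1^{\,n-\delta_3-\delta_5-\delta_7+\delta_{15}}.$$
The $d$ divisible by $4$ contribute
$$[2]_6^{\delta_{12}}\,[2]_{10}^{\delta_{20}}\,[2]_2^{\delta_4-\delta_{12}-\delta_{20}}\,[2]_{12}^{\delta_{24}}\,[2]_4^{\delta_8-\delta_{24}}.$$
The remaining values $d=6,10,14,18,30$ contribute
$$[3]_5^{\delta_{30}}\,[3]_1^{\delta_6-\delta_{30}}\,[3]_3^{\delta_{18}}\,[5]_1^{\delta_{10}}\,[7]_1^{\delta_{14}}.$$
By (a) and (b), every exponent is nonnegative. Thus $Q_E$ is a product of elementary polynomials whenever $c_E$ is prime to $15$.

**4.4.** The following table lists all $E$ with $c_E$ divisible by $3$ or $5$, up to $E\mapsto E^*$. It gives $P_E/\Phi_2^n$, computed from the generic degrees by 1.1(a). To obtain $Q_E$, delete the power of $\Phi_1$ and multiply by $\Phi_2^n$.

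| $W$ | $E$ | $P_E/\Phi_2^n$ |
|---|---|---|
| $G_2$ | $\phi_{2,1}$ | $\Phi_3$ |
| | $\phi'_{1,3}$ | $\Phi_1^2$ |
| $F_4$ | $\phi_{12,4}$ | $\Phi_3^2\Phi_4^2$ |
| | $\phi'_{6,6}$ | $\Phi_1^4\Phi_4^2$ |
| | $\phi''_{6,6}$ † | $\Phi_1^4\Phi_{12}$ |
| $E_6$ | $\phi_{80,7}$ | $\Phi_3^2\Phi_4^2\Phi_6^3$ |
| | $\phi_{10,9}$ | $\Phi_1^4\Phi_4^2\Phi_6^3$ |
| | $\phi_{90,8}$ † | $\Phi_1^4\Phi_4^2\Phi_{18}$ |
| | $\phi_{20,10}$ † | $\Phi_1^4\Phi_6^3\Phi_{12}$ |
| $E_7$ | $\phi_{315,7}$ † | $\Phi_1^7\Phi_3^3\Phi_4^2\Phi_{18}$ |
| | $\phi_{280,9}$ | $\Phi_1^7\Phi_3^3\Phi_6^3\Phi_{12}$ |
| | $\phi_{70,9}$ | $\Phi_1^7\Phi_3^3\Phi_4^2\Phi_6^3$ |
| | $\phi_{35,13}$ | $\Phi_1^7\Phi_4^2\Phi_6^3\Phi_9$ |
| $E_8$ | $\phi_{1400,7}$ † | $\Phi_1^8\Phi_3^4\Phi_4^2\Phi_5^2\Phi_6^4\Phi_{30}$ |
| | $\phi_{1008,9}$ | $\Phi_1^8\Phi_3\Phi_4^2\Phi_5^2\Phi_6\Phi_9\Phi_{10}^2\Phi_{18}$ |
| | $\phi_{448,9}$ | $\Phi_1^8\Phi_3^4\Phi_5^2\Phi_6^4\Phi_{10}^2\Phi_{12}$ |
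| | $\phi_{56,19}$ | $\Phi_1^8\Phi_3^4\Phi_4^2\Phi_6^4\Phi_{10}^2\Phi_{15}$ |
| | $\phi_{1400,8}$ | $\Phi_1^8\Phi_3^4\Phi_6^4\Phi_8^2\Phi_{12}^2$ |
| | $\phi_{1575,10}$ | $\Phi_1^8\Phi_3\Phi_4^4\Phi_6\Phi_8^2\Phi_9\Phi_{18}$ |
| | $\phi_{175,12}$ | $\Phi_1^8\Phi_3^4\Phi_4^4\Phi_6^4\Phi_8^2$ |
| | $\phi_{350,14}$ † | $\Phi_1^8\Phi_3^4\Phi_4^4\Phi_6^4\Phi_{24}$ |
| | $\phi_{4480,16}$ | $\Phi_3^4\Phi_4^4\Phi_5^2\Phi_6^4$ |
| | $\phi_{7168,17}$ | $\Phi_3^2\Phi_6^4\Phi_8^2\Phi_{10}^2\Phi_{12}$ |
| | $\phi_{3150,18}$ | $\Phi_1^8\Phi_4^4\Phi_5^2\Phi_6\Phi_{18}$ |
| | $\phi_{2016,19}$ | $\Phi_1^4\Phi_4^2\Phi_6\Phi_8^2\Phi_{10}^2\Phi_{18}$ |
| | $\phi_{1134,20}$ | $\Phi_1^8\Phi_3\Phi_4^4\Phi_9\Phi_{10}^2$ |
| | $\phi_{420,20}$ | $\Phi_1^8\Phi_3^4\Phi_4^4\Phi_6^4$ |
| | $\phi_{4536,18}$ † | $\Phi_1^8\Phi_3^4\Phi_{10}^2\Phi_{12}^2$ |
| | $\phi_{5670,18}$ † | $\Phi_1^8\Phi_3^4\Phi_4^4\Phi_{30}$ |
| | $\phi_{5600,19}$ † | $\Phi_1^4\Phi_4^2\Phi_6^4\Phi_8^2\Phi_{30}$ |
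| | $\phi_{1400,20}$ † | $\Phi_1^8\Phi_5^2\Phi_6^4\Phi_{12}^2$ |
| | $\phi_{1680,22}$ † | $\Phi_1^8\Phi_3^4\Phi_6^4\Phi_{20}$ |
| | $\phi_{448,25}$ † | $\Phi_1^4\Phi_4^2\Phi_6^4\Phi_{10}^2\Phi_{24}$ |
| | $\phi_{70,32}$ † | $\Phi_1^8\Phi_4^4\Phi_6^4\Phi_{15}$ |

The rows marked † and their sign twists are the sixteen representations listed in Theorem 1.4.

**4.5.** In an unmarked row, remove from $Q_E$ successively as many factors as possible of the form
$$\Phi_3\Phi_6\Phi_{12}=[3]_4,\qquad \Phi_3\Phi_{15}=[3]_5,\qquad \Phi_2\Phi_6\Phi_{18}=[2]_9,$$
$$\Phi_2\Phi_6=[2]_3,\qquad \Phi_2\Phi_{10}=[2]_5 .$$
What is left is a product of polynomials $\Phi_{l^k}=[l]_{l^{k-1}}$. So $Q_E$ is a product of elementary polynomials.

For the marked rows, observe that $[l]_s$ is the product of the $\Phi_e$ with $e\mid ls$ and $e\nmid s$. Hence, if $\Phi_d$ divides $[l]_s$, then $l\mid d$ and $[l]_{d/l}$ divides $[l]_s$. A product of elementary polynomials which is divisible by $\Phi_d$ must therefore also be divisible by

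- $\Phi_4$ or $\Phi_3\Phi_6$, if $d=12$;
- $\Phi_3$ or $\Phi_5$, if $d=15$;
- $\Phi_6$ or $\Phi_9$, if $d=18$;
- $\Phi_4$ or $\Phi_5$, if $d=20$;
- $\Phi_8$ or $\Phi_{12}$, if $d=24$;
- $\Phi_{10}$ or $\Phi_{15}$, if $d=30$.

Every marked row violates this condition for its largest index $d$. This proves Theorem 1.4(ii).

**4.6.** It remains to examine the signs in the marked rows. In four of them, expansion shows that the middle coefficient of $Q_E$ is negative.

| $E$ | middle term of $Q_E$ |
|---|---|
| $\phi''_{6,6}$ | $-4u^4$ |
| $\phi_{90,8}$ | $-18u^8$ |
| $\phi_{1400,7}$ | $-1332u^{22}$ |
| $\phi_{5670,18}$ | $-36548u^{16}$ |

For the other nine we give a divisor $U$ of $Q_E$ with nonnegative coefficients. As $U$ is palindromic, its coefficients are listed only up to the middle.

| $E$ | $U$ | coefficients |
|---|---|---|
| $\phi_{20,10}$ | $Q_E$ | $1,3,2,1,7,8,0,4,12$ |
| $\phi_{315,7}$ | $Q_E$ | $1,10,50,166,408,782,1197,1468,1413,999,418,0$ |
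| $\phi_{350,14}$ | $\Phi_3^3\Phi_4^3\Phi_6^3\Phi_{24}$ | $1,6,17,29,31,19,5$ (as a polynomial in $u^2$) |
| $\phi_{4536,18}$ | $\Phi_2^4\Phi_3^2\Phi_{10}\Phi_{12}$ | $1,5,11,13,7,0,4,18,26$ |
| $\phi_{5600,19}$ | $Q_E$ | $1,5,12,23,43,71,102,139,179,208,226,236,223,189,154,113,66,40,36$ |
| $\phi_{1400,20}$ | $\Phi_5\Phi_{12}$ | $1,1,0,0,1$ |
| $\phi_{1680,22}$ | $\Phi_3^2\Phi_6^2\Phi_{20}$ | $1,1,2,0,1$ (as a polynomial in $u^2$) |
| $\phi_{448,25}$ | $\Phi_2^5\Phi_4^2\Phi_6\Phi_{10}^2\Phi_{24}$ | $1,2,3,5,4,5,6,4,8,6,5,8,2,5$ |
| $\phi_{70,32}$ | $\Phi_2^2\Phi_4^2\Phi_{15}$ | $1,1,1,2,0,1,2,0$ |

In each case $Q_E$ is $U$ or $U^2$ times a product of the polynomials $\Phi_2$, $\Phi_3$, $\Phi_4$ and $\Phi_2\Phi_6=1+u^3$. Hence $Q_E\in\mathbf N[u]$. This proves Theorem 1.4(i).

**4.7.** Finally, let $\gamma_E=r$. Then $E$ lies in the family $\mathcal F$ of 4.1. If $E$ is special, Theorem 1.4(iii) is contained in [L25, Theorem 1.3]. The tables show that the nonspecial members of $\mathcal F$ with $\gamma_E=r$ are the following.

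| $W$ | $E$ | $c_E$ | $P_E$ |
|---|---|---|---|
| $G_2$ | $\phi_{2,2}$ | 2 | $[2]_1[2]_3$ |
| $F_4$ | $\phi_{4,8}$ | 8 | $[2]_1^2[2]_2^2[2]_3^2$ |
| $F_4$ | $\phi_{16,5}$ | 4 | $[2]_1^2[2]_3^2[2]_4$ |
| $E_7$ | $\phi_{512,12}$ | 2 | $[2]_1^2[2]_3^2[2]_5[2]_7[2]_9$ |
| $E_8$ | $\phi_{2688,20}$ | 8 | $[2]_1^2[2]_2^2[2]_3^4[2]_5^2[2]_6^2$ |
| $E_8$ | $\phi_{7168,17}$ | 12 | $[2]_1^3[2]_3^3[2]_4^2[2]_5^2[3]_1[3]_4$ |

(The first and the fourth of these should be added to the list in [L25, 1.15].) Every prime $l$ that occurs divides $2c_E$. The proof of Theorem 1.4 is complete.

## 5. The noncrystallographic types

**5.1.** Let $W$ be of type $I_2(p)$ with $p=5$ or $p\ge7$, or of type $H_3$ or $H_4$. The unordered pairs $(a_E,a_{E^*})$ attached to the families are as follows; see [AL] and [GP].

- $I_2(p)$: $(0,p)$, $(1,1)$.
- $H_3$: $(0,15)$, $(1,6)$, $(2,5)$, $(3,3)$.
- $H_4$: $(0,60)$, $(1,31)$, $(2,22)$, $(3,18)$, $(4,16)$, $(5,15)$, $(6,6)$.

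In each type the last pair belongs to a single family. By 2.2(a), only this family can satisfy 1.3(a). Its pair has the strictly smallest sum, so it satisfies 1.3(c). This finishes the proof of Theorem 1.3.

**5.2.** The restriction to Weyl groups in Theorem 1.4 is essential, even when $\gamma_E=r$. The two-dimensional irreducible representations of $I_2(p)$ are indexed by $1\le j<p/2$. They all have $\gamma_E=r$, and
$$P_E=(1+u)^2\bigl(1+2\cos(2\pi j/p)\,u+u^2\bigr).$$
The coefficient of $u^2$ is $2+4\cos(2\pi j/p)$, which is negative exactly when $j>p/3$. For $p\ge3$, such a $j$ exists if and only if $p\notin\{3,4,6\}$, that is, if and only if the group is not crystallographic.
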